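\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\Elog}{E_{\log}}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\seeproof}[1]{\noindent Proved on page~\pageref{#1}.\medskip}

\begin{document}

\title[Elliptic Fekete points: short proofs]{Elliptic Fekete points:
short proofs of the separation and Riesz estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etayo recently obtained separation bounds and Riesz-energy estimates for
minimizers of the logarithmic energy on the sphere. Her proof rests on an
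equidistribution theorem for Fekete points on complex manifolds and on a
transfer from logarithmic to Riesz energy. We prove the same estimates
using only a one-parameter variation, Cauchy's inequality, Lagrange
interpolation of the constant $1$, and Green's formula. The argument
gives more: for all $0<s<2$, the Riesz potential at each of the $d$ nodes
has error $O_s(d^{s/2})$, which is the optimal order. We also shorten the
proofs of her second-order bounds, with smaller constants, and of her
Riesz estimates for the roots of well-conditioned polynomials.
\end{abstract}

\maketitle

\section{Introduction}

This note gives simpler proofs of the principal results of Etayo
\cite{E26} on points of minimal logarithmic energy on the
two-dimensional sphere.

\subsection{Notation and energies}

Let $\sigma$ be the uniform probability measure on the unit sphere
$\Sph\subset\R^3$. Throughout,
$\omega_d=\{\hat z_1,\dots,\hat z_d\}\subset\Sph$ consists of $d\ge2$
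distinct points, and $n:=d-1$. For $s>0$ put
\[
U_{s,i}(\omega_d):=\sum_{j\ne i}\|\hat z_i-\hat z_j\|^{-s},\qquad
E_s(\omega_d):=\sum_{i=1}^dU_{s,i}(\omega_d),\qquad
\delta(\omega_d):=\min_{i\ne j}\|\hat z_i-\hat z_j\|,
\]
and
\[
P_i:=\prod_{j\ne i}\|\hat z_i-\hat z_j\|,\qquad
\Elog(\omega_d):=-\sum_{i=1}^d\log P_i .
\]
A global minimizer of $\Elog$ is an \emph{elliptic Fekete configuration}.

It is convenient to measure distances on the scale of the spacing:
\[
r_i(p):=\frac{\sqrt n}{2}\,\|p-\hat z_i\|\in[0,\sqrt n],
\qquad r_{ij}:=r_i(\hat z_j).
\]
A cap of chordal radius $\rho$ has measure $\rho^2/4$, so
\begin{equation}\label{eq:area}
n\int_{\Sph}f(r_i^2)\ds=\int_0^nf(t)\dd t .
\end{equation}
The \emph{Lagrange functions} of $\omega_d$ are
\[
\ell_i(p):=\frac1{P_i}\prod_{j\ne i}\|p-\hat z_j\| .
\]
With $H(p):=\prod_{j=1}^d\|p-\hat z_j\|$, they satisfy
\begin{equation}\label{eq:H}
P_i\,r_i\,\ell_i=\tfrac12\sqrt n\,H\qquad\text{for every }i.
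\end{equation}
Constants implied by $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on
the parameters shown as subscripts.

\subsection{Spherical points and polynomials}

Let $\hat z\in\Sph$ be the point with stereographic coordinate
$z\in\C\cup\{\infty\}$. Then
\begin{equation}\label{eq:chordal}
\|\hat z-\hat w\|^2=\frac{4|z-w|^2}{(1+|z|^2)(1+|w|^2)} .
\end{equation}
After a rotation, any given point has coordinate $0$, or $\infty$.

Suppose that $F(z)=\sum_{k=0}^da_kz^k$ has degree $d$ and simple roots
$z_1,\dots,z_d$. Its Shub--Smale condition number is
$\mu(F):=\max_i\mu(F,z_i)$, where
\begin{equation}\label{eq:mu}
\mu(F,z_i):=\frac{\sqrt d\,(1+|z_i|^2)^{(d-2)/2}}{|F'(z_i)|}
\Bigl(\sum_{k=0}^d\frac{|a_k|^2}{\binom dk}\Bigr)^{1/2}
=\frac{\sqrt{d(d+1)}}{2}\,\frac{\|H\|_{L^2(\sigma)}}{P_i}.
\end{equation}
The second expression refers to the configuration
$\{\hat z_1,\dots,\hat z_d\}$; it comes from
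\cite[Proposition~2]{SS93} and \cite[Proposition~2.1]{E21}.

\subsection{Logarithmic energy}

By \eqref{eq:area}, the mean of $-\log\|p-q\|$ over $p\in\Sph$ is
$\kappa:=\frac12-\log2$. B\'etermin and Sandier
\cite[Theorem~1.5]{BS18} proved that
\begin{equation}\label{eq:BS}
\min\Elog\le\kappa d^2-\tfrac12d\log d+C_{\rm conj}\,d+o(d),
\end{equation}
where
$C_{\rm conj}=2\log2+\frac12\log\frac23+3\log\frac{\sqrt\pi}{\Gamma(1/3)}
=-0.055605\ldots$. We need \eqref{eq:BS} only for the explicit constants
in Theorem~\ref{thm:second}, and \eqref{eq:mu} only for
Theorem~\ref{thm:cond}.

\subsection{Scope and organization}

The main result is Theorem~\ref{thm:riesz}, a sharper form of
\cite[Theorem~2.6]{E26}, together with the separation bounds of
Theorem~\ref{thm:sep}. In \cite{E26}, the nodewise estimates come from
integrating the local counting theorem of Lev and Ortega-Cerd\`a
\cite[Theorem~1]{LOC16}, whose proof uses Bergman kernel estimates for
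positive line bundles. For $s\le1$ this does not give the global
remainder $O_s(d^{1+s/2})$. A second argument is therefore added, based
on the asymptotics of the minimal logarithmic energy and a transfer
lemma.

Our proofs of Theorems~\ref{thm:sep} and~\ref{thm:riesz} use none of
these ingredients. Minimality says that $\ell_i\le1$. We show that
$\ell_i$ is also bounded below, in an integral sense, by a fixed power of
$1+r_i$ (Lemma~\ref{lem:lower}). The error in summing a smooth function
over the nodes is the integral of its Laplacian against $2\log\ell_i$, so
the Riesz estimates follow at once, for all $s$ together.

Several ideas are borrowed. Bounded Lagrange functions, gradient
estimates for them, and interpolation of peaked polynomials are standard
tools for Fekete points; see \cite{AOC12,LOC16} and
\cite[\S III.5]{ST97}. Deducing the distribution of points from bounds on
their potential is also classical; see \cite{Ko96} for background. From
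\cite{E26} we take the use of second variation for inverse fourth powers,
the use of a third node to improve the separation constant, and the
comparison of $P_i$ with $P_j$ \cite[Lemma~4.5]{E26}.
Lemma~\ref{lem:transfer} is a streamlined form of \cite[Lemma~4.7]{E26};
the lower bound in it is due to Brauchart \cite{Br26}. All these steps are
proved below. What we add is Lemma~\ref{lem:lower} and its application,
the explicit variation in Lemma~\ref{lem:four}, and the estimates
\eqref{eq:CS} and \eqref{eq:local}. The results of \cite{E26} on integral
norms, polarization and log-balancedness are not treated here.

Section~\ref{sec:results} contains the statements and
Section~\ref{sec:proofs} the proofs. The proof of the main result ends
with Section~\ref{sec:main-proofs}.

\section{Main results}\label{sec:results}

\subsection{Separation and Riesz estimates}

Dragnev \cite{Dr02} showed that elliptic Fekete configurations satisfy
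$\delta(\omega_d)\ge2/\sqrt{d-1}$. The following refinement is
\cite[Theorem~2.4 and Corollary~2.5]{E26}.

\begin{theorem}\label{thm:sep}
If $\omega_d$ is a local minimizer of $\Elog$, then
\[
U_{4,i}(\omega_d)\le\frac{(d-1)^2}{16}\quad(1\le i\le d),
\qquad
\delta(\omega_d)\ge\frac2{(d^2-3d+3)^{1/4}}.
\]
If it is a global minimizer, then $\delta(\omega_d)\ge\alpha/\sqrt d$
with an absolute constant $\alpha>2$.
\end{theorem}
\seeproof{pf:sep}

\begin{theorem}\label{thm:riesz}
For every elliptic Fekete configuration $\omega_d$ and every
$1\le i\le d$,
\begin{align*}
U_{s,i}(\omega_d)&=\frac{2^{1-s}}{2-s}\,d+O_s(d^{s/2}),&&0<s<2,\\
U_{2,i}(\omega_d)&=\frac14\,d\log d+O(d),\\
U_{s,i}(\omega_d)&\asymp_s d^{s/2},&&s>2.
\end{align*}
Consequently $E_s(\omega_d)\asymp_sd^{1+s/2}$ for $s>2$, and
\begin{equation}\label{eq:global}
E_s(\omega_d)=\frac{2^{1-s}}{2-s}\,d^2+O_s(d^{1+s/2})\quad(0<s<2),
\qquad
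E_2(\omega_d)=\frac14\,d^2\log d+O(d^2).
\end{equation}
\end{theorem}
\seeproof{pf:riesz}

This contains \cite[Theorem~2.6 and Corollary~2.10]{E26}. There the
nodewise remainder is $O_s(\sqrt d)$ for $s<1$ and $O(\sqrt d\log d)$ for
$s=1$, so in that range Theorem~\ref{thm:riesz} is stronger. The next
theorem shows that $d^{s/2}$ cannot be replaced by a smaller order.

\subsection{Second-order bounds}

For $0<s<2$, put $a=s/2$ and
\[
R_s(\omega_d):=\frac{E_s(\omega_d)-\frac{2^{1-s}}{2-s}d^2}{d^{1+a}},
\qquad
c_s:=-\frac{2^{-s}}{\Gamma(a)\,a(1-a)}.
\]
For $s=2$, put $a=1$,
$R_2(\omega_d):=d^{-2}E_2(\omega_d)-\frac14\log d$ and
$c_2:=(\gamma-1)/4$, with $\gamma$ Euler's constant. Finally let
\[
\eta(A):=2A+\gamma+1-2\log2,\qquad
\eta_*:=\eta(C_{\rm conj})=0.07971\ldots .
\]

\begin{theorem}\label{thm:second}
For $0<s\le2$, along any family of elliptic Fekete configurations,
\[
c_s\le\liminf_{d\to\infty}R_s(\omega_d)
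\le\limsup_{d\to\infty}R_s(\omega_d)
\le c_s+\frac{2^{-s}}{\Gamma(a)}\,2\eta_*<0 .
\]
In particular, the upper bound also holds for configurations of minimal
Riesz $s$-energy.
\end{theorem}
\seeproof{pf:second}

The upper constant improves those of
\cite[Corollary~2.8 and Proposition~2.9]{E26}; see
Remark~\ref{rem:constants}. It is $-1.0834\ldots$ instead of
$-1.0021\ldots$ at $s=1$, and $-0.0658\ldots$ instead of $-0.0549\ldots$
at $s=2$. For the minimal $2$-energy, Steinerberger \cite{St26} has the
better value $-0.0857\ldots$, obtained from configurations that are not
claimed to be Fekete.

\subsection{Conditioning}

The last statement is \cite[Theorem~2.20]{E26}.

\begin{theorem}\label{thm:cond}
Let $F$ have degree $d\ge2$, simple roots, and $\mu(F)\le C_0\sqrt d$.
Then its spherical roots satisfy \eqref{eq:global}, with constants
depending only on $s$ and $C_0$.
\end{theorem}
\seeproof{pf:cond}

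\section{Proofs}\label{sec:proofs}

\subsection{Technical lemmas}

\begin{lemma}\label{lem:four}
If $\omega_d$ is a local minimizer of $\Elog$, then
$\sum_{j\ne i}r_{ij}^{-4}\le1$ for every $i$. In particular, all
$r_{ij}\ge1$.
\end{lemma}

\begin{proof}
Rotate so that $z_i=\infty$, and let $j,k$ range over the other indices.
Then $r_{ij}^2=n/(1+|z_j|^2)$. Given real numbers $w_j$ and a small
$\tau\in\C$, move $z_i$ to $1/\tau$ and each $z_j$ to
$z_j(\tau):=z_j-w_j\bar\tau$. By \eqref{eq:chordal}, the value of
$-\Elog$ at the new configuration is a constant plus
\begin{multline*}
\sum_{j<k}\log|z_j(\tau)-z_k(\tau)|^2
+\sum_j\log\bigl|1-\tau z_j+w_j|\tau|^2\bigr|^2\\
-n\log(1+|\tau|^2)-n\sum_j\log\bigl(1+|z_j(\tau)|^2\bigr).
\end{multline*}
This function has a local maximum at $\tau=0$, and the first sum is
harmonic in $\tau$. Applying $\partial_\tau\partial_{\bar\tau}$ at $0$
therefore gives
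\[
2\sum_jw_j-n-n\sum_j\frac{w_j^2}{(1+|z_j|^2)^2}\le0 .
\]
For $w_j=(1+|z_j|^2)^2/n=n\,r_{ij}^{-4}$, this reads
$n\sum_jr_{ij}^{-4}-n\le0$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $\omega_d$ is an elliptic Fekete configuration, then for every $i$,
\[
\ell_i\le1
\qquad\text{and}\qquad
n\int_{\Sph}\frac{\mathrm{d}\sigma}{(1+r_i)^6\,\ell_i}\lesssim1 .
\]
\end{lemma}

\begin{proof}
Moving $\hat z_j$ to $p$ increases $\Elog$ by $-2\log\ell_j(p)$. Hence
$\ell_j\le1$ for all $j$.

Let $j\ne i$, and place $\hat z_i$ at the origin. By \eqref{eq:chordal},
$\ell_j(\hat z)=|g(z)|(1+|z|^2)^{-n/2}$ for a polynomial $g$ with
$g(0)=0$. By \eqref{eq:H}, $\ell_j=\ell_iP_ir_i/(P_jr_j)$, and
$r_i(\hat z)\sim\sqrt n\,|z|$ as $z\to0$. Thus
$|g'(0)|=\sqrt n\,P_i/(P_jr_{ij})$. Since $\ell_j\le1$, Cauchy's
inequality on $|z|=n^{-1/2}$ gives
$|g'(0)|\le\sqrt n\,(1+1/n)^{n/2}\le\sqrt{en}$. Therefore
\begin{equation}\label{eq:ratio}
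P_i/P_j\le\sqrt e\,r_{ij}.
\end{equation}

Now take any $p$ with $\pm p\notin\omega_d$, and place $p$ at the origin.
Lagrange interpolation of the constant $1$ gives
$1=\sum_j\prod_{k\ne j}z_k/(z_k-z_j)$. By \eqref{eq:chordal}, the $j$-th
term has modulus
$\ell_j(p)(1+|z_j|^2)^{-n/2}=\ell_j(p)(1-r_j(p)^2/n)^{n/2}$. So, almost
everywhere on $\Sph$,
\[
1\le\sum_{j=1}^d\ell_j\,e^{-r_j^2/2}.
\]
Divide by $\ell_i$ and use \eqref{eq:H} and \eqref{eq:ratio}:
\[
\frac1{\ell_i}\le1+\sqrt e\sum_{j\ne i}r_{ij}\,\frac{r_i}{r_j}\,e^{-r_j^2/2}.
\]
The triangle inequality gives $r_{ij}\le(1+r_i)(1+r_j)$, and hence
$r_{ij}\le r_{ij}^{-4}(1+r_i)^5(1+r_j)^5$. It follows that
\[
\frac1{(1+r_i)^6\,\ell_i}\le\frac1{(1+r_i)^6}
+\sqrt e\sum_{j\ne i}r_{ij}^{-4}\,\frac{(1+r_j)^5}{r_j}\,e^{-r_j^2/2}.
\]
By \eqref{eq:area} and Lemma~\ref{lem:four}, $n$ times the integral of
the right-hand side is at most
\[
\int_0^\infty\frac{2r\dd r}{(1+r)^6}
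+2\sqrt e\int_0^\infty(1+r)^5e^{-r^2/2}\dd r<\infty.
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:quad}
Let $\omega_d$ be an elliptic Fekete configuration, let $f\in C^2[0,n]$,
and put $G(t):=|f'(t)|+t|f''(t)|$. Then, for every $i$,
\[
\Bigl|\sum_{j\ne i}f(r_{ij}^2)-\int_0^nf(t)\dd t\Bigr|
\lesssim\max_{[0,n]}G+\int_0^nG(t)\log(1+\sqrt t)\dd t .
\]
\end{lemma}

\begin{proof}
Let $\phi:=f(r_i^2)\in C^2(\Sph)$, and let $\Delta$ be the
Laplace--Beltrami operator. In the variable $t=r_i^2$ we have
$\Delta\phi=(t(n-t)f'(t))'$, so $|\Delta\phi|\le nG(r_i^2)$.
Green's formula on the sphere is
\[
\phi(q)-\int\phi\ds=2\int\log\|p-q\|\,\Delta\phi(p)\ds(p).
\]
Sum it over $q=\hat z_j$, $j\ne i$. Using \eqref{eq:area} and
$\int\Delta\phi\ds=0$, we get
\[
\sum_{j\ne i}f(r_{ij}^2)-\int_0^nf(t)\dd t=2\int\log\ell_i\,\Delta\phi\ds .
\]
Let $X:=(1+r_i)^{-6}\ell_i^{-1}$. Since $\ell_i\le1$ and $\log X\le X$,
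\[
|\log\ell_i|=\log X+6\log(1+r_i)\le X+6\log(1+r_i).
\]
By Lemma~\ref{lem:lower}, the term $X$ contributes $O(\max G)$. By
\eqref{eq:area}, the other term contributes at most
$12\int_0^nG(t)\log(1+\sqrt t)\dd t$.
\end{proof}

\subsection{Separation and Riesz estimates}\label{sec:main-proofs}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]\phantomsection\label{pf:sep}
Since $U_{4,i}=(n/4)^2\sum_{j\ne i}r_{ij}^{-4}$, the first bound is
Lemma~\ref{lem:four}. Let $\hat z_i,\hat z_j$ be a closest pair, so that
$\delta(\omega_d)=2r_{ij}/\sqrt n$. Each of the other $n-1$ terms
$r_{ik}^{-4}$ is at least $n^{-2}$. Hence $r_{ij}^{-4}\le1-(n-1)/n^2$,
which is the second bound.

Now let $\omega_d$ be a global minimizer. There is an absolute constant
$T\ge2$ such that
\begin{equation}\label{eq:near}
\#\{k\ne i:r_{ik}^2\le T\}\ge\min\{2,n\}\qquad\text{for every }i.
\end{equation}
Indeed, this is trivial if $n\le T$. If $n>T$, apply
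Lemma~\ref{lem:quad} to $f(t)=\chi(t/T)$, where
$\chi:[0,\infty)\to[0,1]$ is a fixed smooth function equal to $1$ on
$[0,\frac12]$ and to $0$ on $[1,\infty)$. Here $G\lesssim1/T$ and $G$
vanishes beyond $T$. So the count is at least $T/2-O(\log T)$, which
exceeds $2$ once $T$ is large.

For $d\ge3$, Lemma~\ref{lem:four} and \eqref{eq:near} show that a closest
pair has $r_{ij}^{-4}\le1-T^{-2}$. Thus
$\delta(\omega_d)\ge\alpha/\sqrt d$ with $\alpha:=2(1-T^{-2})^{-1/4}>2$.
For $d=2$ we have $\delta(\omega_d)=2>\alpha/\sqrt2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riesz}]\phantomsection\label{pf:riesz}
Put $a=s/2$, and fix $f\in C^2[0,\infty)$ with $f(t)=t^{-a}$ for
$t\ge1$. Then $G(t)\lesssim_s(1+t)^{-1-a}$, so the error in
Lemma~\ref{lem:quad} is $O_s(1)$. As all $r_{ij}\ge1$,
\[
U_{s,i}(\omega_d)=\Bigl(\frac n4\Bigr)^a\sum_{j\ne i}f(r_{ij}^2)
=\Bigl(\frac n4\Bigr)^a\Bigl(\int_1^nt^{-a}\dd t+O_s(1)\Bigr).
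\]
The integral is $n^{1-a}/(1-a)+O_s(1)$ for $s<2$, is $\log n$ for $s=2$,
and is $O_s(1)$ for $s>2$. This proves every nodewise assertion except
the lower bound for $s>2$, and \eqref{eq:near} gives
$U_{s,i}\ge(n/4T)^a$. Summing over $i$ gives the estimates for $E_s$.
\end{proof}

\subsection{Second-order bounds}

The remaining two theorems follow from one inequality, valid for
arbitrary configurations.

\begin{lemma}\label{lem:transfer}
Let $0<s\le2$. Suppose that
$\Elog(\omega_d)\le\kappa d^2-\frac12d\log d+Ad$, and put
$W:=\sum_{i\ne j,\ r_{ij}<1}r_{ij}^{-2}$. Then
\[
0\le R_s(\omega_d)-c_s+o(1)
\le\frac{2^{-s}+o(1)}{\Gamma(a)}\Bigl(2\eta(A)+\frac Wd\Bigr),
\]
where the terms $o(1)$ depend only on $s$ and $d$.
\end{lemma}

\begin{proof}
Let $x_{ij}:=1-r_{ij}^2/n$, $S_k:=\sum_{i\ne j}x_{ij}^k$ and
$m_k:=d^2/(k+1)-d$, so that $S_0=m_0$. We have $S_k\ge m_k$, which is
Welch's inequality \cite{We74}. To recall its proof, write
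$x_{ij}=|\langle v_i,v_j\rangle|^2$ with unit vectors $v_i\in\C^2$
proportional to $(1,z_i)$. The Hermitian matrix
$(\langle v_i,v_j\rangle^k)$ has trace $d$ and rank at most $k+1$, so its
squared Frobenius norm $S_k+d$ is at least $d^2/(k+1)$.

Expand $-\log(1-x)=\sum_{k\ge1}x^k/k$ and use
$\sum_{k=1}^n1/k\le\log d+\gamma$. The hypothesis on $\Elog$ gives
\begin{equation}\label{eq:Lambda}
\sum_{k=1}^n\frac{S_k-m_k}k+\sum_{k>n}\frac{S_k}k
=2\Elog+d(d-1)(\log4-1)+d\sum_{k=1}^n\frac1k\le\eta(A)\,d .
\end{equation}
Next write $(1-x)^{-a}=\sum_{k\ge0}b_kx^k$. Since
$(k+1)b_{k+1}=(k+a)b_k$, the sequence $b_k$ is nonincreasing and $kb_k$
is nondecreasing. Hence
\begin{equation}\label{eq:split}
0\le2^sE_s-\sum_{k=0}^nb_km_k
\le nb_n\sum_{k=1}^n\frac{S_k-m_k}k+b_n\sum_{k>n}S_k .
\end{equation}
In $\sum_{k>n}S_k$, the pairs with $r_{ij}<1$ contribute at most
$\sum1/(1-x_{ij})=nW$. For any other pair, $x=x_{ij}$ satisfies
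$1/(1-x)\le n$. Since
$\sum_{k>n}kx^k=\bigl(n+\frac1{1-x}\bigr)\sum_{k>n}x^k$, the
Cauchy--Schwarz inequality
$(\sum x^k)^2\le(\sum kx^k)(\sum x^k/k)$ gives
\begin{equation}\label{eq:CS}
\sum_{k>n}x^k\le2n\sum_{k>n}\frac{x^k}k .
\end{equation}
By \eqref{eq:Lambda}, the right-hand side of \eqref{eq:split} is
therefore at most $nb_n(2\eta(A)d+W)$.

It remains to evaluate the main term. For $a<1$, the recurrence gives
$ab_k=(k+1)b_{k+1}-kb_k$ and $(1-a)b_k/(k+1)=b_k-b_{k+1}$, so the sum
telescopes:
\[
\sum_{k=0}^nb_km_k=\frac{d^2}{1-a}-\frac{d^2b_d}{a(1-a)} .
\]
For $a=1$ we have $b_k=1$, and the sum is $d^2(\log d+\gamma-1+o(1))$.
Divide \eqref{eq:split} by $2^sd^{1+a}$ and use
$b_k\sim k^{a-1}/\Gamma(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]\phantomsection\label{pf:second}
Apply Lemma~\ref{lem:transfer}. We have $W=0$ by Lemma~\ref{lem:four},
and we may take $A=C_{\rm conj}+o(1)$ by \eqref{eq:BS}. The upper
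constant is negative because $2\eta_*<1-\gamma$ and, for $a<1$,
$2\eta_*<4\le1/(a(1-a))$.
\end{proof}

\begin{remark}\label{rem:constants}
We compare the upper constants. For $s<2$, the one in \cite{E26} has
$\eta_*+1/e$ in place of our $2\eta_*$, and $\eta_*<1/e$.

For $s=2$, the constant in \cite{E26} is
$c_2+\frac14\inf_{t\ge1}\Psi(t)$, where
\[
\Psi(t)=\bigl[(1+t)\log t-2(t-1)\bigr]+t\eta_*
+\int_1^\infty e^{-tv}\frac{\mathrm{d}v}{v^2}.
\]
The bracket is nonnegative, so $\Psi(t)\ge2\eta_*$ for $t\ge2$. For
$1\le t\le2$, the integral is at least
$e^{-t}/(t+2)\ge(2-t)/(4e)\ge(2-t)\eta_*$, and again
$\Psi(t)\ge2\eta_*$.

Finally, for $s<2$, de la Torre and Marzo \cite{dTM25} have the constant
$2^{-s}a(1+a)\Gamma(1-a)\zeta(1-a)$. Put $u=a(1-a)\le\frac14$. As in
\cite{E26}, the Euler--Maclaurin formula gives
$\zeta(1-a)\ge\frac12-\frac1a$, and the sine product gives
$\sin\pi a\ge\pi u(1+u)$. By the reflection formula, their constant is
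thus at least $c_s+2^{-s}\Gamma(a)^{-1}/(2+2u)$, and
$1/(2+2u)\ge\frac25>2\eta_*$.
\end{remark}

\subsection{Conditioning}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]\phantomsection\label{pf:cond}
Let $I:=\int H^2\ds$. Jensen's inequality gives $I\ge e^{-2\kappa d}\ge1$,
and \eqref{eq:mu} gives
\begin{equation}\label{eq:Plower}
P_i^2\ge\frac{d\,I}{4C_0^2}.
\end{equation}
As observed in \cite{E21}, the hypothesis of Lemma~\ref{lem:transfer}
then holds with $A=\log(2C_0)$. It suffices to show that
$W\lesssim C_0^2d$. For $n<10$ this follows from \eqref{eq:Plower} and
$P_i\le2^{n-1}\|\hat z_i-\hat z_j\|$. Assume $n\ge10$.

Fix $i$, and put
\[
N_i:=\{j\ne i:r_{ij}<1\},\qquad k_i:=\#N_i+1,\qquad
W_i:=\sum_{j\in N_i}r_{ij}^{-2}.
\]
Place $\hat z_i$ at the origin. Then $|z|^2=r_i^2/(n-r_i^2)$ and
\[
\ell_i(\hat z)^2=|g(z)|^2\Bigl(1-\frac{r_i^2}n\Bigr)^n,
\qquad g(z):=\prod_{j\ne i}\Bigl(1-\frac z{z_j}\Bigr),
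\]
where a node at infinity contributes the factor $1$. The annulus
$\Omega_i:=\{4\le r_i^2\le5\}$ has measure $1/n$. On it,
$(1-r_i^2/n)^n\ge2^{-10}$ and $|z/z_j|^2\ge4/r_{ij}^2$ for $j\in N_i$.
By Jensen's formula, the mean of $|g|^2$ over each circle
$|z|=\mathrm{const}$ in $\Omega_i$ is at least
\[
\prod_{j\ne i}\max\{1,|z/z_j|^2\}
\ge\prod_{j\in N_i}\frac4{r_{ij}^2}\ge k_iW_i .
\]
The last step uses $r_{ij}^{-2}>1$ and $4^{k-1}\ge k(k-1)$. Moreover,
\eqref{eq:H} and \eqref{eq:Plower} give $\ell_i^2\le C_0^2H^2/I$ on
$\Omega_i$. Therefore
\begin{equation}\label{eq:local}
W_i\le\frac{2^{10}C_0^2\,n}{I}\int_{\Omega_i}\frac{H^2}{k_i}\ds .
\end{equation}

Partition $\R^3$ into cubes of side $n^{-1/2}$. Two nodes in the same
cube have $r_{ij}<1$, so the sum of $1/k_i$ over the nodes of one cube is
at most $1$. For each $p$, the nodes with $p\in\Omega_i$ lie in a bounded
number of cubes. Hence $\sum_ik_i^{-1}\mathbf 1_{\Omega_i}\lesssim1$, and
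summing \eqref{eq:local} over $i$ gives $W\lesssim C_0^2n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOC12}
Y.~Ameur and J.~Ortega-Cerd\`a, \emph{Beurling--Landau densities of
weighted Fekete sets and correlation kernel estimates}, J. Funct. Anal.
\textbf{263} (2012), 1825--1861.

\bibitem{BS18}
L.~B\'etermin and E.~Sandier, \emph{Renormalized energy and asymptotic
expansion of optimal logarithmic energy on the sphere}, Constr. Approx.
\textbf{47} (2018), 39--74.

\bibitem{Br26}
J.~S. Brauchart, \emph{Logarithmic and Riesz energy on the sphere: better
bounds via elementary methods}, 2026.

\bibitem{dTM25}
V.~de la Torre and J.~Marzo, \emph{Expected energy of zeros of elliptic
polynomials}, Constr. Approx. \textbf{61} (2025).

\bibitem{Dr02}
P.~D. Dragnev, \emph{On the separation of logarithmic points on the
sphere}, Approximation Theory X, Vanderbilt Univ. Press, 2002, 137--144.

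\bibitem{E21}
U.~Etayo, \emph{A sharp Bombieri inequality, logarithmic energy and well
conditioned polynomials}, Trans. Amer. Math. Soc. \textbf{374} (2021),
5113--5129.

\bibitem{E26}
U.~Etayo, \emph{Elliptic Fekete points: separation, Riesz energies, and
polynomial conditioning}, arXiv preprint, October 2026.

\bibitem{Ko96}
J.~Korevaar, \emph{Electrostatic fields due to distributions of
electrons}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{S5} (1996), 57--76.

\bibitem{LOC16}
N.~Lev and J.~Ortega-Cerd\`a, \emph{Equidistribution estimates for Fekete
points on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016),
425--464.

\bibitem{ST97}
E.~B. Saff and V.~Totik, \emph{Logarithmic potentials with external
fields}, Springer, 1997.

\bibitem{SS93}
M.~Shub and S.~Smale, \emph{Complexity of Bezout's theorem III: condition
number and packing}, J. Complexity \textbf{9} (1993), 4--14.

\bibitem{St26}
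S.~Steinerberger, \emph{A set of points on the sphere with small Riesz
energy}, arXiv:2607.08049.

\bibitem{We74}
L.~R. Welch, \emph{Lower bounds on the maximum cross correlation of
signals}, IEEE Trans. Inform. Theory \textbf{20} (1974), 397--399.

\end{thebibliography}

\end{document}
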